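# Small Models and Complexity for Knowledge on Treelike Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgatos proved that the bimodal logic of knowledge and effort on treelike spaces has the small model property and is decidable. We give the optimal form of these results. A formula with $k$ occurrences of the knowledge operator has a stable partition into at most $k(k+1)/2+1$ convex classes, and this number is attained. A satisfiable formula of length $n$ has a model of height $O(n^2)$ with $2^{O(n^2)}$ points, and both bounds are tight. Satisfiability is PSPACE-complete. It becomes EXPSPACE-complete if the biconditional is primitive or subformulae may be shared. The lower bounds on height, size and complexity hold with a single atom.

## 1 Introduction

In the subset space logic of Moss and Parikh (see [3]), a reasoner's view is a set of possible worlds, and effort makes this set smaller. When the information comes from a sequence of tests, any two views are nested or disjoint. Georgatos [4] called such spaces *treelike* and axiomatized their logic by the system **MPT**.

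His Partition Theorem divides the views of a model into finitely many convex classes, on each of which the truth of a given formula depends only on the world. From it he derived the small model property and decidability. No explicit bound is given, and the induction may split every class at each occurrence of the knowledge operator $\mathsf K$.

The quantitative question behind that theorem is how often a statement about knowledge can change its truth value while the view shrinks.

*Example:* If $A$ is atomic, then $\mathsf KA$ can become true but cannot become false again. In general, $\mathsf K\psi$ can become false only if $\psi$ becomes false at some remaining world. It can become true at most once more often than it becomes false. So each knowledge operator adds only one to the number of changes in a given direction.

Starting from this observation, we determine the exact number of classes needed in the Partition Theorem. We then prove the following worst-case bounds, each with matching upper and lower estimates.

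| Measure of the formula | Height of a model | Number of points | Satisfiability |
|---|---|---|---|
| length $n$ | $\Theta(n^2)$ | $2^{\Theta(n^2)}$ | PSPACE-complete |
| number $s$ of distinct subformulae | $2^{\Theta(s)}$ | $2^{2^{\Theta(s)}}$ | EXPSPACE-complete |

We know of no earlier determination of these quantities for **MPT**. The closest result is that of Hertling and Krommes [7, 8], who proved that the logic of arbitrary subset spaces is EXPSPACE-complete. We borrow two devices from [8]: formulae of the shape $\mathsf L(a\land\Box\chi)$ that store information in a view, and the use of atoms to increment a counter. Their independently varying bits are unavailable in trees, by Lemma 1 below. Heinemann [6] proved NP-completeness for a different language, with nexttime operators, on binary subset trees.

Berkholz, Kuske and Schwarz [1] showed that the biconditional makes basic modal logic exponentially more succinct. On treelike spaces it also changes the complexity. Our depth-first algorithm and our encoding of quantified Boolean formulae follow Ladner [9]. The idea of replacing atoms by attached gadgets is familiar from Halpern [5].

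Section 2 fixes the language and semantics. Section 3 proves the sharp Partition Theorem and the upper bounds, without using the corresponding results of [4]. Section 4 proves the lower bounds.

## 2 Language and Semantics

As in [4], formulae are built from atoms by $\neg,\land,\Box,\mathsf K$. We use the abbreviations $\top,\bot,\lor,\to$, $\Diamond=\neg\Box\neg$ and $\mathsf L=\neg\mathsf K\neg$. The *length* of a formula is the number of nodes in its syntax tree, and $k(\psi)$ is the number of occurrences of $\mathsf K$ in $\psi$.

A *(treelike) model* is a triple $\langle X,\mathcal O,i\rangle$. Here $\mathcal O$ is a family of subsets of $X$, called *opens*, which contains $X$ and in which any two members are nested or disjoint. The map $i$ assigns a subset of $X$ to each atom. The empty set plays no role, so opens are assumed nonempty. For $x\in U\in\mathcal O$, the Boolean clauses are the usual ones, and

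$$
\begin{array}{lll}
x,U\models A&\text{iff}&x\in i(A),\\
x,U\models\mathsf K\psi&\text{iff}&y,U\models\psi\text{ for all }y\in U,\\
x,U\models\Box\psi&\text{iff}&x,V\models\psi\text{ for all opens }V\text{ with }x\in V\subseteq U.
\end{array}
$$

Truth at $x,U$ depends only on the part of the model inside $U$. We may therefore take a *model of* $\phi$ to be one in which $x,X\models\phi$ for some $x$. In a model of $\mathsf K\Box\psi$, the formula $\psi$ is valid.

A *set formula* is a Boolean combination of constants and formulae $\mathsf K\psi$. Its truth does not depend on the point, so we write $U\models\chi$. The *height* of a model is the supremum of the $r$ for which there are opens $U_0\supsetneq\dots\supsetneq U_r$.

A class $\mathcal G\subseteq\mathcal O$ is *convex* if it contains every open lying between two of its members. It is *stable* for $\psi$ if $\psi$ has the same value at $x,U$ and at $x,V$ whenever $U,V\in\mathcal G$ and $x\in U\cap V$.

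By the completeness theorem of [4], the theorems of **MPT** are exactly the formulae valid in all treelike models. This is needed only to transfer our complexity results to provability.

## 3 Upper Bounds

Fix a formula $\phi$ and put $k=k(\phi)$. In this section, different occurrences of a subformula count as different subformulae.

### 3.1 Partitions

Fix a model, not necessarily finite. For opens $U\supseteq V$, say that $\psi$ *rises* on $(U,V)$ if some $x\in V$ has $x,U\not\models\psi$ and $x,V\models\psi$. Say that $\psi$ *falls* if $\neg\psi$ rises. Let $\operatorname{up}(\psi)$ be the supremum of the $m$ for which there are opens

$$U_1\supseteq V_1\supseteq U_2\supseteq V_2\supseteq\dots\supseteq U_m\supseteq V_m$$

with $\psi$ rising on every $(U_j,V_j)$. The witnessing point may depend on $j$. Put $\operatorname{dn}(\psi)=\operatorname{up}(\neg\psi)$.

**Lemma 1.** *For all $\psi$, we have $\operatorname{up}(\psi),\operatorname{dn}(\psi)\le k(\psi)$ and $\operatorname{dn}(\mathsf K\psi)\le k(\psi)$.*

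*Proof.* We use induction on $\psi$. Atoms neither rise nor fall, and negation exchanges the two quantities. If a conjunction rises or falls, one of its conjuncts does the same. So both quantities are subadditive for $\land$.

The formula $\Box\psi$ never falls. Suppose it rises on $(U,V)$ at $x$. Then $x,W\not\models\psi$ for some open $W$ with $x\in W\subseteq U$, and $W\not\subseteq V$. Since the space is treelike, $W\supseteq V$, and $\psi$ rises on $(W,V)$. Hence $\operatorname{up}(\Box\psi)\le\operatorname{up}(\psi)$.

If $\mathsf K\psi$ falls on $(U,V)$, then $\psi$ falls there, at any point refuting $\psi$ in $V$. So $\operatorname{dn}(\mathsf K\psi)\le\operatorname{dn}(\psi)$. If $\mathsf K\psi$ rises on $(U_j,V_j)$ and on $(U_{j+1},V_{j+1})$, then it falls on $(V_j,U_{j+1})$. So $\operatorname{up}(\mathsf K\psi)\le\operatorname{dn}(\mathsf K\psi)+1$. ∎

The *profile* of an open is the set of subformulae $\mathsf K\psi$ of $\phi$ that are true at it. Counting pairs of equal or nested occurrences of $\mathsf K$ gives

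$$\sum_{\mathsf K\psi}k(\mathsf K\psi)\le \frac{k(k+1)}2. \tag{1}$$

By Lemma 1, along a descending sequence of opens the total number of changes of these subformulae is at most

$$\sum_{\mathsf K\psi}\bigl(2k(\mathsf K\psi)-1\bigr)\le k^2. \tag{2}$$

Every chain of opens therefore splits into finitely many maximal intervals of constant profile. Its *word* is the list of these profiles, from the top down.

Let $\operatorname{hist}(U)$ be the word of the chain of opens including $U$. Let $\operatorname{hist}(x)$ be the word of the chain of opens containing $x$. The *level* $\ell(U)$ is the length of $\operatorname{hist}(U)$ minus one. The words $\operatorname{hist}(U)$ with $x\in U$ are exactly the nonempty prefixes of $\operatorname{hist}(x)$.

**Definition 2.** A *trace* is a pair $t=(a,p_0\dots p_r)$, where $a$ is a valuation of the atoms of $\phi$, each $p_j$ is a set of $\mathsf K$-subformulae of $\phi$, and $p_j\ne p_{j+1}$. Define $t,j\Vdash\psi$ for $0\le j\le r$ as follows. Atoms are evaluated by $a$, the Boolean clauses are as usual, and

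$$t,j\Vdash\mathsf K\psi\ \text{ iff }\ \mathsf K\psi\in p_j,\qquad
t,j\Vdash\Box\psi\ \text{ iff }\ t,m\Vdash\psi\text{ for all }j\le m\le r.$$

The trace $t_x$ of a point $x$ consists of its valuation and $\operatorname{hist}(x)$.

**Lemma 3.** *Let $\psi$ be a subformula of $\phi$.*

a. *$x,U\models\psi$ iff $t_x,\ell(U)\Vdash\psi$.*

b. *If $p_j$ and $p_{j+1}$ agree on the outermost $\mathsf K$-subformulae of $\psi$, then $t,j\Vdash\psi$ iff $t,j+1\Vdash\psi$.*

*Proof.* Both parts are inductions in which only $\Box$ needs comment. For (a), the opens $V$ with $x\in V\subseteq U$ have exactly the levels from $\ell(U)$ to the last position of $\operatorname{hist}(x)$. For (b), $\Box\chi$ at $j$ implies $\Box\chi$ at $j+1$. Conversely, $\Box\chi$ at $j+1$ gives $\chi$ at $j+1$, hence $\chi$ at $j$, hence $\Box\chi$ at $j$. ∎

**Definition 4.** Let $P$ be a finite nonempty set of traces whose words all have the same first letter. A *node* is a nonempty prefix of one of these words. For a node $u$, let $P_u$ be the set of traces in $P$ whose word begins with $u$. A *witness* against $\mathsf K\psi$ at $u=p_0\dots p_j$ is a trace $t\in P_u$ with $t,j\not\Vdash\psi$.

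The set $P$ is *coherent* if, for every node $u=p_0\dots p_j$ and every subformula $\mathsf K\psi$, there is a witness against $\mathsf K\psi$ at $u$ exactly when $\mathsf K\psi\notin p_j$.

**Lemma 5.**

a. *The traces of the points of a model form a coherent set.*

b. *If $u=p_0\dots p_j$ and $up$ are nodes of a coherent set $P$, then $p\not\subseteq p_j$ and $P_{up}\subsetneq P_u$.*

c. *A coherent set $P$, with the opens $P_u$ and the valuations of its traces, is a treelike model. For subformulae $\psi$ of $\phi$, we have $t,P_u\models\psi$ iff $t,|u|-1\Vdash\psi$.*

*Proof.* For (a), the set is finite by (2), and every word begins with the profile of $X$. Let $u=p_0\dots p_j$ be a node. A trace $t_x$ lies in $P_u$ exactly when $x$ lies in an open with history $u$. All such opens have level $j$ and profile $p_j$. Coherence now follows from Lemma 3(a).

For (b), take an innermost $\mathsf K\psi$ on which $p_j$ and $p$ differ. By Lemma 3(b), a member of $P_{up}$ is a witness against $\mathsf K\psi$ at $up$ iff it is one at $u$. Exactly one of the two nodes has a witness. That node must therefore be $u$, and the witness lies outside $P_{up}$. In particular, $\mathsf K\psi\in p\setminus p_j$.

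For (c), if $P_u$ meets $P_v$, then one of $u,v$ is a prefix of the other. So the space is treelike. By (b), $P_v\subseteq P_u$ holds exactly when $v$ extends $u$. The equivalence follows by induction, using this fact for $\Box$ and coherence for $\mathsf K$. ∎

In particular, every model of $\phi$ yields a finite model of $\phi$ with no more points and no greater height.

**Theorem 6 (Sharp Partition Theorem).** *In every treelike model, $\mathcal O$ has a partition into at most $k(k+1)/2+1$ convex classes, each stable for all subformulae of $\phi$. For every $k$ there are a formula and a model for which fewer classes do not suffice.*

*Proof.* Partition the opens by level. The level is monotone along chains, so the classes are convex. They are stable by Lemma 3(a). An open of level $r$ ends a chain $U_0\supsetneq\dots\supsetneq U_r$ with $\ell(U_j)=j$. By Lemma 5(b), some subformula $\mathsf K\psi$ rises at each step. Lemma 1 and (1) give $r\le k(k+1)/2$.

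For optimality, put

$$\phi_0=\top,\qquad \phi_j=\mathsf L\bigl(A_j\land(B\lor\Box\neg\phi_{j-1})\bigr).$$

We choose pairwise disjoint sets $X_j\subseteq(0,1)$ with $|X_j|=j$. Let $X=\{1\}\cup X_1\cup\dots\cup X_k$, with the opens $U_t=X\cap[t,1]$ for $0<t\le1$. Make $A_j$ true exactly on $X_j$, and $B$ true exactly at the points $\min X_j$. We arrange that

$$\{t:U_t\models\phi_j\}=(0,b_1]\cup(a_2,b_2]\cup\dots\cup(a_j,b_j],$$

where $b_1<a_2<b_2<\dots<a_j<b_j$ and $X_j=\{b_1,\dots,b_j\}$.

For $j=1$, any point will do. Given the description for $j$, put $a_{j+1}=1$. Form $X_{j+1}$ from new points $b'_1\in(0,b_1)$ and $b'_{m+1}\in(b_m,a_{m+1})$ for $1\le m\le j$. Then $\phi_{j+1}$ holds exactly on $(0,b'_1]$ and the intervals $(b_m,b'_{m+1}]$, as required.

The opens form a chain with $k(k+1)/2+1$ members. Each step removes a point of some $X_j$ and changes the value of $\phi_j$. Hence a convex class that is stable for all subformulae of $\phi_k$ is a singleton. ∎

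In [4] the classes are presented as remainders of a family closed under intersection. We do not require this presentation.

### 3.2 Small Models and Decidability

Keeping a separate witness for each subformula at each node would give $2^{O(k^2\log k)}$ points. We remove the logarithm by reusing witnesses.

**Theorem 7 (Small Model Theorem).** *If $\phi$ is satisfiable, it has a model of height at most $k(k+1)/2$ with at most $(k+1)4^{k^2}$ points.*

*Proof.* Let $P$ be the set of traces of a model of $\phi$. For a node $u=p_0\dots p_j$, put

$$H(u)=k^2-\sum_{m<j}|p_m\mathbin\triangle p_{m+1}|.$$

By (2), $H(u)\ge0$. Call $Q\subseteq P_u$ *closed at $u$* if the following holds for every node $v$ equal to or extending $u$ with $Q\cap P_v\neq\emptyset$: the set $Q$ contains a witness at $v$ against each $\mathsf K\psi$ missing from the last letter of $v$.

We claim that each $t\in P_u$ lies in a set closed at $u$ of size at most $(k+1)4^{H(u)}$. The proof is by induction from the longest nodes. If $u$ has no proper extension, take $t$ and at most $k$ witnesses.

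Otherwise, choose a node $up$ for which $\delta=|p_j\mathbin\triangle p|\ge1$ is least. Call $\mathsf K\psi$ *affected* if it, or an outermost $\mathsf K$-subformula of $\psi$, belongs to $p_j\mathbin\triangle p$. Each occurrence of $\mathsf K$ is outermost in the scope of at most one other. So at most $2\delta$ subformulae are affected. Select

- the trace $t$;
- one trace of $P_{up}$;
- a witness at $u$ against each affected $\mathsf K\psi\notin p_j$.

If a selected trace lies in some $P_{up'}$, enlarge it to a set closed at $up'$ by the induction hypothesis. Otherwise keep it as a singleton. Let $Q$ be the union of these sets. Since $0\le H(up')\le H(u)-\delta$,

$$|Q|\le(2\delta+2)(k+1)4^{H(u)-\delta}\le(k+1)4^{H(u)}.$$

At proper extensions of $u$, the witnesses are supplied by the closed sets just chosen. At $u$, witnesses against the affected subformulae were selected. If $\mathsf K\psi\notin p_j$ is unaffected, then $\mathsf K\psi\notin p$. So $Q$ contains a witness against it at $up$, and by Lemma 3(b) this is also a witness at $u$. The claim follows.

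Apply the claim to the node of length one and a trace $t$ with $t,0\Vdash\phi$. The resulting set is coherent, since it has all the required witnesses and passing to a subset creates no new ones. By Lemma 5(c) it is a model of $\phi$. Its height is bounded by the largest level, which is at most $k(k+1)/2$. ∎

**Proposition 8.** *Satisfiability in treelike spaces is in PSPACE.*

*Proof.* Call a trace $t=(a,p_0\dots p_r)$ *admissible* if $r\le k(k+1)/2$ and $t,j\Vdash\psi$ whenever $\mathsf K\psi\in p_j$. Call a word $u=p_0\dots p_j$ *good* if, for each $\mathsf K\psi\notin p_j$, there is an admissible trace $t=(a,z)$ such that

- $u$ is a prefix of $z$ and $t,j\not\Vdash\psi$;
- every prefix of $z$ longer than $u$ is good.

This recursion passes to longer words, so its depth is $O(k^2)$. We claim that $\phi$ is satisfiable iff some admissible trace $t$ has $t,0\Vdash\phi$ and all nonempty prefixes of its word are good.

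The traces of a model are admissible, and their nodes are good by induction from the longest ones. This proves one direction. Conversely, given $t$, take all admissible traces whose word has the same first letter as that of $t$ and has only good nonempty prefixes. Goodness supplies the required witnesses within this set, and admissibility excludes all others. So the set is coherent, and Lemma 5(c) applies.

To evaluate the recursion, enumerate traces depth first. Each level stores one trace and a few counters, which takes polynomial space. ∎

## 4 Lower Bounds

By the remark after Lemma 5, it suffices to consider finite models. Their opens form a finite tree. For $V\subseteq U$, let $I(U,V)$ be the set of opens between $U$ and $V$, ends included. It is a *branch from $U$* if $V$ is a minimal open.

A point *ends* at the least open containing it. An open *carries* a modality-free formula $a$ if some point satisfying $a$ ends there. We often specify a model by a finite tree with one point for each node. The open of a node then consists of the points of its subtree.

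For a set formula $\chi$, put

$$\langle a\rangle\chi=\mathsf L(a\land\Box\chi),\qquad [a]\chi=\neg\langle a\rangle\neg\chi .$$

Thus $U\models\langle a\rangle\chi$ iff $\chi$ holds throughout $I(U,V)$ for some $V\subseteq U$ carrying $a$. Dually, $U\models[a]\chi$ iff $\chi$ holds somewhere in $I(U,V)$ for each such $V$. Both operators are monotone. The implications $\langle a\rangle\chi\to\chi$ and $\chi\to[a]\chi$ are valid, and their converses hold at opens carrying $a$.

Given a set formula $w$, write $U\leadsto V$ if $V\subseteq U$ and $w$ holds throughout $I(U,V)$. This relation is transitive. Induction on $r\geq1$ gives

$$U\models\langle a_1\rangle\cdots\langle a_r\rangle w\quad\text{iff}\quad U\leadsto V_1\leadsto\dots\leadsto V_r\text{ for some }V_j\text{ carrying }a_j. \tag{3}$$

In particular, if $U\leadsto V$ and such a formula holds at $V$, then it holds at $U$.

### 4.1 Hardness with One Atom

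**Lemma 9.** *From $\phi$ with atoms $A_1,\dots,A_r$, one can compute in polynomial time a formula $\phi^\dagger$ with one atom and of length $O(r|\phi|)$, with the following properties. If $\phi$ is satisfiable, so is $\phi^\dagger$. Every model of $\phi^\dagger$ yields a model of $\phi$ with no more points and no greater height.*

*Proof.* Let $a_h$ be $A$ for even $h$ and $\neg A$ for odd $h$. In the manner of the Rieger–Nishimura ladder, put $\zeta_0=\zeta'_0=\top$ and

$$\zeta_h=\langle a_h\rangle\zeta_{h-1},\qquad \zeta'_h=\langle a_{h+1}\rangle\zeta'_{h-1},\qquad \eta_h=\zeta_h\land\zeta'_h\land\neg\zeta_{h+1}\land\neg\zeta'_{h+1}.$$

Let $\alpha_h=\Box\Diamond\mathsf L\Diamond\eta_h$ and $\rho=\mathsf L\Diamond\eta_{r+2}$. In a finite model, $\alpha_h$ says that the least open containing the point includes an open satisfying $\eta_h$. So its value depends only on the point. Let $*$ commute with the Boolean connectives, and put

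$$A_h^*=\alpha_h,\qquad(\mathsf K\psi)^*=\mathsf K(\alpha_{r+1}\to\psi^*),\qquad(\Box\psi)^*=\Box(\rho\to\psi^*).$$

Finally, let $\phi^\dagger=\rho\land\alpha_{r+1}\land\phi^*$.

Consider a finite model with $X\models\rho$, and let $Y$ be the set of points satisfying $\alpha_{r+1}$. Its *reduct* has domain $Y$ and interprets $A_h$ by $\alpha_h$. Its opens are the nonempty sets $U\cap Y$ with $U\models\rho$. For $U\models\rho$ and $y\in U\cap Y$, induction gives

$$y,U\models\psi^*\quad\text{iff}\quad y,U\cap Y\models\psi .$$

In the $\Box$ step, note that $\emptyset\ne V\cap Y\subseteq U\cap Y$ implies $V\subseteq U$ or $V\cap Y=U\cap Y$. The reduct has no more points and no greater height, which proves the last assertion.

It remains to present any finite model of $\phi$ as a reduct. Let $G_h$ be a chain of $h$ nodes whose points satisfy $a_1,\dots,a_h$ from the bottom up. Let $G'_h$ be a copy with $A$ complemented. By (3), the $j$th open from the bottom of $G_h$ satisfies $\zeta_m$ iff $m\le j$, and $\zeta'_m$ iff $m\le j-1$. In $G'_h$ the roles are reversed. So no $\eta_m$ holds in either chain.

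Let $H_h$ be the disjoint union of $G_h$ and $G'_h$, with the whole set as a new top open. That open satisfies $\eta_m$ iff $m=h$. Let $H_\infty$ be a single open with two points, one satisfying $A$ and one not. Any open including $H_\infty$ satisfies every $\zeta_m$, and hence no $\eta_m$.

For each point $x$ of the given model, form a new open $N_x$ from $x$ and disjoint copies of $H_\infty$, of $H_{r+1}$, and of those $H_h$ for which $x$ satisfies $A_h$. Take also a separate copy $M_x$ of $H_{r+2}$. Keep the opens of all these copies, and replace each old open $U$ by $\bigcup_{x\in U}(N_x\cup M_x)$. The value of $A$ at old points is arbitrary.

Now $Y$ is the set of old points, and $\alpha_h$ agrees with $A_h$ on $Y$. The opens that satisfy $\rho$ and meet $Y$ are exactly the enlarged old opens. So the reduct is the given model. ∎

**Theorem 10.** *Satisfiability in treelike spaces and provability in* **MPT** *are PSPACE-complete, even for formulae with one atom.*

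*Proof.* By Proposition 8 and Lemma 9, it suffices to encode the truth of a quantified Boolean formula $Q_1A_1\dots Q_nA_n\,\gamma$. Put $\pi_j=\mathsf KT_j\land\neg\mathsf KT_{j+1}$, with new atoms $T_j$. Let $\circ_j$ be $\land$ if $Q_j=\forall$, and $\lor$ otherwise. Consider

$$\pi_0\land\mathsf K\gamma\land\mathsf K\Box\bigwedge_{j=1}^n\Bigl(\pi_{j-1}\to\bigl(\mathsf L\Diamond(\pi_j\land\mathsf KA_j)\circ_j\mathsf L\Diamond(\pi_j\land\mathsf K\neg A_j)\bigr)\Bigr).$$

Given a model, the existential player can follow each play by a descending sequence of opens in which the chosen values are known. Any point of the last open has these values and satisfies $\gamma$. So she wins.

Conversely, take the tree of a winning strategy. Let the point of a node of depth $d$ satisfy $T_j$ iff $j\le d$, and give it the $A$-values of some leaf of that node's subtree. Then $\pi_j$ holds exactly at depth $j$, and the formula holds at the root. ∎

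### 4.2 Large Models

We now force $n^2$ successive branchings by a formula of length $O(n)$. There will be $n$ rounds of $n$ branchings each. A formula $w$ of length $O(n)$ will mark the rounds, so we can afford only a bounded number of copies of it. We first show how to force $n$ branchings under this restriction.

Let $w$ be a set formula and let $c_0,c_1,d_0,d_1$ be modality-free, with subscripts read modulo 2. Put

$$e_h=c_h\lor d_h,\qquad f_h=e_h\lor c_{h+1},\qquad g_h=e_h\lor d_{h+1},$$

and define

$$
\begin{aligned}
&\lambda_0=\mu_0=w,\qquad \lambda_h=\langle e_h\rangle\lambda_{h-1},\qquad \mu_h=\langle f_h\rangle\langle g_h\rangle\mu_{h-1},\\
&\theta_1=\lambda_1\land\neg\mu_2,\qquad \theta_{h+1}=\langle e_{h+1}\rangle\langle c_h\rangle[f_h][g_h]\theta_h,\\
&\beta=\mathsf L\Diamond\neg w\land(\neg w\to\langle e_0\land e_1\rangle\neg w).
\end{aligned}
$$

The formula $\theta_h$ contains only two copies of $w$. Let $\theta'_h$ result from exchanging $c$ and $d$ throughout. Note that $\lambda_h$ implies both $\lambda_{h-1}$ and $\mu_h$.

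The *rank* of $U$ is the supremum of the $h\ge1$ with $U\models\lambda_h$, or $0$ if there are none. By (3), rank does not increase along $\leadsto$.

**Lemma 11.** *Suppose $\beta$ is valid in the model.*

a. *If $U\models\theta_m$ and $1\le h\le m$, then every branch from $U$ contains some $V\models\theta_h$ with $U\leadsto V$.*

b. *If $U\models\theta_{h+1}$, where $h\geq1$, then $U\leadsto W\leadsto V$ for some $W$ carrying $e_{h+1}$ and some $V\models\theta_h$ carrying $c_h$.*

c. *If $U\models\theta_h$, then $U\not\models\mu_{h+1}$ and $U$ has rank $h$.*

*Proof.* We begin with an observation. Suppose that $\chi$ implies $w$ in the model, that $e_0\land e_1$ implies $a$, and that $U\models[a]\chi$. Then every branch from $U$ contains some $V\models\chi$ with $U\leadsto V$. In particular, $[a]\chi$ implies $w$.

Indeed, by $\beta$, the formula $w$ fails at every minimal open. Let $Z$ be the largest open of the branch at which it fails. Again by $\beta$, there is $Z'\subseteq Z$ carrying $a$ such that $w$ fails throughout $I(Z,Z')$. Some $V\in I(U,Z')$ satisfies $\chi$, and this $V$ must lie strictly above $Z$. This proves the observation.

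It follows by induction that $\theta_h$, $[g_h]\theta_h$ and $[f_h][g_h]\theta_h$ all imply $w$. Since $\theta_{h+1}$ implies $[f_h][g_h]\theta_h$, two uses of the observation for each step give (a).

For (b), unfold the two outer operators of $\theta_{h+1}$ to obtain $W$ and $V$. The formula $[f_h][g_h]\theta_h$, and hence $w$, holds throughout $I(U,V)$. Since $V$ carries $c_h$, it carries $f_h$ and $g_h$. So $V\models\theta_h$.

For (c), the formula $\theta_1$ implies $\neg\mu_2$. If $\theta_h$ implies $\neg\mu_{h+1}$, then $\theta_{h+1}$ implies $[f_h][g_h]\neg\mu_{h+1}$, which is equivalent to $\neg\mu_{h+2}$. So $\theta_h$ always implies $\neg\mu_{h+1}$, and hence $\neg\lambda_{h+1}$. It implies $\lambda_h$ by (b), (3) and induction. ∎

Say that an open $U$ *branches $d$ times* if there are opens $U_s$, for binary words $s$ of length at most $d$, such that $U_\varepsilon=U$ and $U_{s0},U_{s1}$ are disjoint subsets of $U_s$. The model then has at least $2^d$ points and height at least $d$.

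**Lemma 12.** *If $\beta$ is valid and $U\models\theta_{2n+1}\land\theta'_{2n+1}$, then $U$ branches $n$ times, using only opens $V$ with $U\leadsto V$.*

*Proof.* The rank of $U$ is $2n+1$. Suppose that $U\leadsto V$ and that $V$ has rank $h+2$, where $h\ge1$. It suffices to find disjoint opens $V_c,V_d$ of rank $h$ with $V\leadsto V_c$ and $V\leadsto V_d$.

Fix a branch from $U$ through $V$. By Lemma 11(a), it contains opens $Y,Y',Z,Z'$, all reached from $U$ by $\leadsto$, that satisfy $\theta_{h+2},\theta'_{h+2},\theta_{h+1},\theta'_{h+1}$ respectively. Comparing ranks shows that $V,Y,Y'$ lie above $Z$ and $Z'$. Lemma 11(b, c) gives

$$Z\leadsto W\leadsto V_c,\qquad Z'\leadsto W'\leadsto V_d,$$

where $W,W'$ carry $e_{h+1}$, and $V_c,V_d$ have rank $h$ and carry $c_h,d_h$ respectively.

Suppose $V_c\supseteq V_d$. Then $V_c\leadsto V_d$. The open $V_c$ carries $f_{h+1}$, while $V_d$ carries $g_{h+1}$ and satisfies $\mu_h$. Hence $V_c\models\mu_{h+1}$. Since $V_c$ carries $e_{h+2}$, it satisfies $\mu_{h+2}$. Since $W$ carries $e_{h+3}$, it satisfies $\mu_{h+3}$, and therefore so does $Y$. This contradicts Lemma 11(c).

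The inclusion $V_d\supseteq V_c$ is excluded symmetrically, using $W'$ and $Y'$. So the two opens are disjoint. ∎

The next lemma will show that these formulae can be satisfied.

**Lemma 13.** *Suppose the opens $V$ with $U\leadsto V$ are given numbers in $\{1,\dots,m\}$ so that:*

1. *along every branch from $U$, the numbers do not increase and take all of these values;*
2. *an open numbered $h$ carries $e_h$ but not $e_{h+1}$, and if $h>1$, it includes an open numbered $h-1$ carrying $c_{h-1}$;*
3. *no open numbered $h$ and carrying $c_h$ includes an open numbered $h$ and carrying $d_h$.*

*Then $\theta_h$ holds at every open numbered $h$.*

*Proof.* An open numbered $1$ satisfies $\lambda_1$. If it satisfied $\mu_2$, there would be opens $V_1\supseteq V_2$ numbered $1$ that carry $f_2$ and $g_2$ respectively. By condition 2 they would carry $c_1$ and $d_1$, contrary to condition 3.

Assume the claim for $h$. Then $[g_h]\theta_h$ and $\kappa=[f_h][g_h]\theta_h$ hold at the opens numbered $h$. Let $V$ be numbered $h+1$, and let $Z\subseteq V$ carry $f_h$. There are two cases.

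- If $Z$ is not numbered $h+1$, then $I(V,Z)$ contains an open numbered $h$, and $[g_h]\theta_h$ holds there.
- If $Z$ is numbered $h+1$, it carries $c_{h+1}$. By conditions 2 and 3, no $Z'\subseteq Z$ carrying $g_h$ is numbered $h+1$. So each such $I(Z,Z')$ contains an open numbered $h$, and $Z\models[g_h]\theta_h$.

Thus $\kappa$ holds at all opens numbered $h$ or $h+1$. Condition 2 now gives $V\models\langle c_h\rangle\kappa$, and then $V\models\theta_{h+1}$. ∎

**Theorem 14.** *For every $n\ge1$ there is a satisfiable formula with one atom and of length $O(n)$, all of whose treelike models have at least $2^{n^2}$ points and height at least $n^2$.*

*Proof.* By Lemma 9 we may use seven atoms $G,F_0,F_1,C_0,C_1,D_0,D_1$. We use the preceding construction twice.

*Marking the rounds.* First take $\mathsf LG$ for $w$, $F_h$ for $c_h$, and $\bot$ for $d_h$. Mark the resulting formulae with $\circ$, and call the resulting rank the *phase*. Put $N=4n-1$. Suppose that $\beta^\circ$ is valid and $X\models\theta^\circ_N$. Since $\mathsf LG$ passes to supersets, Lemma 11 and (3) give:

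- (P1) along every branch from $X$, the phase does not increase and takes all the values $N,\dots,1$;
- (P2) an open of phase $h\ge1$ does not carry $F_{h+1}$, and it includes an open of phase $h$ carrying $F_h$.

Say that $\chi$ *defines* a set $S$ if $\chi$ holds exactly at the opens whose phase lies in $S$. In that case, (P1) and (P2) show that at an open of phase $h\ge2$,

$$
\begin{array}{lll}
\langle F_j\rangle\chi\text{ holds}&\text{iff}&h\in S\text{ and }(h\equiv j\text{ or }h-1\in S),\\
{[F_j]}\chi\text{ holds}&\text{iff}&h\in S\text{ or }(h\not\equiv j\text{ and }h-1\in S),
\end{array}
$$

where congruences are modulo 2. Put

$$\sigma_j\chi=\lambda_2^\circ\land\langle F_{j+1}\rangle(\lambda_2^\circ\land[F_j]\chi).$$

Suppose $S\subseteq\{2,\dots,N-1\}$ consists of numbers congruent to $j$ and at least four apart. Then the formula in parentheses defines $S\cup(S+1)$, and $\sigma_j\chi$ defines $S+1$. Let

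$$w_1=\lambda_2^\circ\land\neg\lambda_3^\circ,\qquad w_{j+1}=w_1\lor\sigma_1\sigma_0\sigma_1\sigma_0w_j.$$

Then $w=w_n$ defines $\{2,6,\dots,4n-2\}$, and $w^+=\sigma_0w$ defines $\{3,7,\dots,4n-1\}$. Both have length $O(n)$.

*The formula.* Form $\beta,\theta_h,\theta'_h$ from this $w$, with $c_h=C_h$ and $d_h=D_h$. Put $\xi=\theta_{2n+1}\land\theta'_{2n+1}$ and

$$\Phi_n=\theta_N^\circ\land\mathsf K\Box\Bigl(\beta^\circ\land\beta\land\bigl(w^+\to\mathsf L(\Box(w\lor w^+)\land\Diamond\xi)\bigr)\Bigr).$$

The number of copies of $w$ is bounded, so $\Phi_n$ has length $O(n)$.

*Every model is large.* Let $1\le j\le n$. An open of phase at least $4j-1$ includes one of phase exactly $4j-1$. Apply the last conjunct there. By (P1), the witnessing point lies in no open of phase below $4j-2$, because $w\lor w^+$ fails in phase $4j-3$. Since $\xi$ implies $w$, we obtain an open of phase $4j-2$ that satisfies $\xi$.

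By Lemma 12 this open branches $n$ times. All the opens used have phase $4j-2$, since $\leadsto$ cannot cross phase $4j-3$. Induction on $j$ now shows that every open of phase at least $4j-1$ branches $jn$ times. In particular, $X$ branches $n^2$ times.

*There is a model.* Build a tree in stages $N,N-1,\dots,0$. The block for a stage $h\equiv2\pmod4$ is a full binary tree whose rows are numbered $2n+1,\dots,1$ from the top. The block for any other stage is a single node. Start with the block for stage $N$, and attach a block for stage $h-1$ below each leaf of each block for stage $h\geq1$.

Give each node one point, satisfying exactly the following atoms.

- In stage $h\ge1$ it satisfies $G$ and $F_h$. In stage $0$ it satisfies $F_0$ and $F_1$.
- In row $m$ of a binary block it also satisfies $D_m$ if the node is a right child within the block, and $C_m$ otherwise.
- Outside the binary blocks it also satisfies $C_0$ and $C_1$.

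Then $\beta^\circ$ is valid. Lemma 13, with the stages as numbers, shows that $\theta_h^\circ$ holds in stage $h\ge1$. So phases coincide with stages, and $w$ holds exactly in the binary blocks. It follows that $\beta$ is valid.

Lemma 13, with the rows as numbers, gives both conjuncts of $\xi$ at the root of each binary block. The point of that root witnesses the last conjunct of $\Phi_n$ at its parent. Hence $X\models\Phi_n$. ∎

### 4.3 The Biconditional and Shared Subformulae

Lemma 1 depends on each connective being monotone or antitone in each argument, and on counting occurrences. We finally consider formulae with $\leftrightarrow$ as a primitive connective, and formulae given as circuits. The size of a circuit is its number of distinct subformulae.

We use the following game. Let $T=2^n$ with $n\ge2$. Bits $b_0,\dots,b_{T-1}$ are determined in order. For $t<T/2$, the existential player chooses $b_t$ if $t$ is even, and the universal player chooses it if $t$ is odd. For $t\ge T/2$,

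$$b_t=\neg(b_{\iota_1(t)}\land b_{\iota_2(t)}),$$

where $\iota_1(t),\iota_2(t)<t$ are computed from $t$ by a given Boolean circuit. The existential player wins if $b_{T-1}=1$.

Deciding the winner is EXPSPACE-hard, by the standard succinct encoding of computations. Indeed, EXPSPACE equals alternating exponential time [2]. Take a one-tape machine that alternates strictly and has two choices at each step. The first $T/2$ bits list its choices, with surplus bits ignored. The remaining bits are the gates of the usual tableau circuit, suitably padded, that simulates the machine on these choices. The wiring of this circuit is computable in polynomial time from the number of a gate (compare [10, Chapter 20]).

**Theorem 15.** *Satisfiability in treelike spaces is EXPSPACE-complete for formulae with primitive $\leftrightarrow$, and for circuits. For satisfiable formulae with $s$ distinct subformulae, the worst-case least height of a model is $2^{\Theta(s)}$, and the worst-case least number of points is $2^{2^{\Theta(s)}}$. All these statements hold with one atom.*

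*Proof.* A formula with $\leftrightarrow$ is a circuit of linear size, and a circuit of size $s$ unfolds to a formula of length at most $2^s$. So Theorem 7 and Proposition 8 give the upper bounds. The translation of Lemma 9 commutes with $\leftrightarrow$ and increases circuit size only linearly. We may therefore use many atoms for the lower bounds.

Given a game, take three blocks $B^0,B^1,B^2$ of $n$ atoms each, read as binary numbers with the most significant digit first. Take also atoms $E^0,E^1,E^2$, and write $B^0_{n+1}$ for $E^0$. Define set formulae

$$q_1=\mathsf KB_1^0,\qquad q_{j+1}=\mathsf K\bigl(\Box(q_j\leftrightarrow B_j^0)\to B^0_{j+1}\bigr)\quad(1\le j\le n).$$

Each has length $O(n)$. Let $q$ denote the number with digits $q_1,\dots,q_n$. Arithmetical conditions below stand for the evident Boolean formulae. Put

$$\operatorname{next}(\chi)=\mathsf L\bigl(B^0=q+1\land\chi\land\Diamond(q=B^0)\bigr).$$

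Let $\Gamma$ be a modality-free description of the given circuit, with an auxiliary atom for each gate. Its auxiliary atoms can be chosen to make it true exactly when $B^1=\iota_1(B^0)$ and $B^2=\iota_2(B^0)$. Let $\Psi$ be $(q=0)\land\mathsf K\Box\Delta$, where $\Delta$ is the conjunction of:

1. $q=B^m\to(q_{n+1}\leftrightarrow E^m)$, for $m=0,1,2$;
2. $q<T-1\to\operatorname{next}(\top)$;
3. $\neg q_1\land\neg q_n\to\operatorname{next}(E^0)\land\operatorname{next}(\neg E^0)$;
4. $B^0_1\to\Gamma\land\bigl(E^0\leftrightarrow\neg(E^1\land E^2)\bigr)$;
5. $q=T-1\to q_{n+1}$.

This formula has polynomial length.

*From a strategy to a model.* Take the tree of a winning strategy, whose nodes of depth $t$ are the sequences $b_0\dots b_t$ consistent with it. Give the point of such a node $B^0=t$ and $E^0=b_t$. For $m=1,2$, set $B^m=\iota_m(t)$ if $t\ge T/2$ and $B^m=t$ otherwise, and set $E^m=b_{B^m}$. If $t\geq T/2$, choose the auxiliary atoms so that $\Gamma$ holds.

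We show by induction on $j\le n$ that at depth $t$, the value of $q_j$ is the $j$th digit of $t$. This is clear for $j=1$. Suppose it holds for $j$, and consider a point of the subtree that ends at depth $t'\ge t$. It satisfies $\Box(q_j\leftrightarrow B_j^0)$ iff the $j$th digit is constant from $t$ to $t'$. This means that $t$ and $t'$ share their first $j$ digits.

For $j<n$, all such $t'$ have next digit $1$ iff $t$ does, which completes the induction. For $j=n$, only the node's own point qualifies, so $q_{n+1}$ has the value $b_t$. Conditions 1–5 follow, with the points of the children as witnesses in 2 and 3.

*From a model to a strategy.* The existential player maintains opens $X=U_0\supseteq U_1\supseteq\cdots$ such that $q=t$ and $q_{n+1}=b_t$ at $U_t$. She chooses $b_0$ accordingly. A witness for $\operatorname{next}$ at $U_t$ gives a point $y$ with $B^0=t+1$ and an open $U_{t+1}\subseteq U_t$ containing $y$ at which $q=t+1$. By condition 1, the value of $q_{n+1}$ there is the value of $E^0$ at $y$.

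Condition 3 lets her follow either move of her opponent. At all other steps she uses condition 2. Suppose $t+1\ge T/2$. Since $y$ lies in all the earlier opens, conditions 1 and 4 give $E^m=b_{\iota_m(t+1)}$ at $y$ for $m=1,2$. So the new bit has the value prescribed by the game. By condition 5 she wins. This proves hardness.

*Height and size.* Keep only conditions 1–3. The resulting formula is satisfied in the tree of any strategy, and it can be written with $O(n)$ distinct subformulae. In any model, consider the two opens supplied by condition 3. They have the same $q$ and different values of $q_{n+1}$. If they were nested, the witnessing point of the smaller one would violate condition 1 at the larger one. So they are disjoint.

Condition 3 applies at $T/4$ values of $q$, so $X$ branches $2^{n-2}$ times. This gives the lower bounds on height and size. ∎
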